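\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HZ}{\underline{H}\Z}
\newcommand{\uk}{\underline{k}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\rImm}{\operatorname{rImm}}
\newcommand{\rbar}{\overline{\rImm}}
\newcommand{\rConf}{\operatorname{rConf}}
\newcommand{\tfiber}{\operatorname{tfiber}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ho}{\operatorname{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\pagestyle{plain}

\title{An elementary proof of intrinsic convergence for the homology of spaces of $r$-immersions}
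\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{manifold calculus, $r$-immersions, no-$r$-equal configuration spaces, cubical diagrams}

\begin{abstract}
An $r$-immersion is an immersion without $r$-fold points. Arone and
\v Sar\v cevi\'c bounded the connectivity of the layers of the homological
Taylor tower for $r$-immersions in $\R^n$, and deduced a range of dimensions in
which the tower converges intrinsically. We give a short proof of the same
bounds. It uses excision and the acyclicity of a simplex, and needs no
information about the homology of subspace arrangements or partition lattices.
The argument also applies when $\R^n$ is replaced by an arbitrary $n$-manifold.
\end{abstract}

\maketitle
\tableofcontents

\parskip=5pt
\parindent=0cm

\section{Introduction}

Fix an integer $r\ge2$, a smooth $m$-manifold $M$ without boundary, and an
immersion of $M$ in $\R^n$. An immersion is called an \emph{$r$-immersion} if no
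$r$ distinct points have the same image. For $U\subset M$ open, the
$r$-immersions form a subspace $\rImm(U,\R^n)\subset\Imm(U,\R^n)$. We write
$\rbar(U,\R^n)$ for the homotopy fiber of this inclusion over the fixed
immersion. Its reduced homology is represented by the presheaf of spectra
\[
U\mapsto \HZ\wedge\rbar(U,\R^n).
\]

The manifold calculus of Goodwillie and Weiss \cite{We99,GW99} assigns to this
presheaf a Taylor tower, consisting of maps
\[
p_k\colon T_k\HZ\wedge\rbar(M,\R^n)\to T_{k-1}\HZ\wedge\rbar(M,\R^n),\qquad k\ge1 .
\]
Following \cite{AS24}, the tower is said to \emph{converge intrinsically} if the
connectivity of $p_k$ tends to infinity with $k$. For the homology of spaces of
embeddings, which corresponds to $r=2$, Weiss \cite{We04} proved convergence when
$n>2m+1$. For general $r$, the first stages of the tower of $\rImm$ itself were
examined by Schreiner, \v Sar\v cevi\'c and Voli\'c \cite{SSV20}. Our purpose is
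to give a simpler proof of the main theorem of \cite{AS24}.

\begin{thm}[Arone--\v Sar\v cevi\'c]\label{T:main}
The Taylor tower of $\HZ\wedge\rbar(M,\R^n)$ converges intrinsically in each of
the following cases:
\begin{enumerate}
\item $r\le n+1$ and $n>\dfrac{rm+1}{r-1}$;
\item $r\ge n+1$ and $n>m+1$.
\end{enumerate}
\end{thm}

The theorem has a quantitative form. For a finite set $S$, let
$\rConf(S,\R^n)\subset(\R^n)^S$ be the \emph{$r$-configuration space}, consisting
of the tuples in which no value occurs $r$ or more times. Put
$\uk=\{1,\dots,k\}$. The maps that forget points define a cube
\begin{equation}\label{E:cube}
S\mapsto \HZ\wedge\rConf(S,\R^n),\qquad S\subset\uk .
\end{equation}

\begin{thm}[Arone--\v Sar\v cevi\'c, for $n\ge 2$]\label{T:conn}
For $n,k\ge1$, set
\[
\gamma_k=
\begin{cases}
k(n-1)+\lfloor k/r\rfloor(r-n-1) & \text{if } r\le n+1,\\[2pt]
k(n-1)+r-n-1 & \text{if } r\ge n+1.
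\end{cases}
\]
Then the cube \eqref{E:cube} is $\gamma_k$-cartesian, and $p_k$ is
$(\gamma_k-mk)$-connected.
\end{thm}

The substance of both theorems is the estimate for the cube. In \cite{AS24} it is
obtained from the cohomology of the vertices. This is described by the
Goresky--MacPherson formula \cite{GM88} and the results of Bj\"orner and Welker
on $r$-equal partition lattices \cite{BW95}. To pass from the vertices to the
total fiber, that proof uses the naturality of the formula, constructs homotopy
compatible sections of the forgetful maps, and proves a splitting theorem for
cubes with such sections. A different calculation of the homology of the vertices
is due to Dobrinskaya and Turchin \cite{DT15}.

We avoid these steps by never computing the homology of a vertex. Instead we view
all the vertices as open subsets of $(\R^n)^k$, and divide $(\R^n)^k$ into strata
according to which coordinates coincide. On the stratum of a partition with $c$
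blocks, the cube only records which sets $S$ meet every block in fewer than $r$
elements. These sets span a tensor product of truncated chain complexes of
simplices. Its homology lies in degree $c(r-1)$, and vanishes if some block has
fewer than $r$ elements. Adding the codimension of the stratum and subtracting
the dimension of the cube gives
\[
c(r-1)+n(k-c)-k=k(n-1)+c(r-n-1),\qquad 1\le c\le\lfloor k/r\rfloor ,
\]
and $\gamma_k$ is the least of these numbers. Apart from textbook topology, the
only result we quote is Weiss's general estimate for the layers of a Taylor tower
(Proposition~\ref{P:layers}), which \cite{AS24} quotes as well.

The tools are classical. Studying a configuration space along the diagonals of
the ambient product underlies the spectral sequences of Totaro \cite{Tot96},
Petersen \cite{Pe17} and Tosteson \cite{Tos}. Lemma~\ref{L:simplex} is an easy
case of the known homology of matroid complexes \cite{Bj92}. For $r=2$, vanishing
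ranges for cubes of configuration spaces also occur in representation stability,
under the name of FI-hyperhomology \cite{MW}. The simplification offered here
comes from applying the stratification to the total complex of the cube, where
the homology of partition lattices does not enter.

\subsubsection*{Organization of the paper}
Section~\ref{S:prereq} fixes conventions. Section~\ref{S:discs} reduces from
$r$-immersions of discs to $r$-configurations. Section~\ref{S:cube} contains the
estimate for the cube, and Section~\ref{S:conv} deduces the two theorems.
Section~\ref{S:further}, which the proof does not use, treats sharpness and
general target manifolds.

\section{Prerequisites}\label{S:prereq}

Singular chains $C_*$ and homology have integer coefficients. Spaces of smooth
maps carry the weak $C^\infty$ topology, which is metrizable. For an unpointed
space $Y$, the spectrum $\HZ\wedge Y$ is the homotopy fiber of
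$\HZ\wedge Y_+\to\HZ$, where $\HZ$ is the Eilenberg--Mac\,Lane spectrum.

\subsection{Cubical diagrams}
A \emph{$k$-cube} is a contravariant functor on the poset of subsets of $\uk$; we
always assume $k\ge1$. A map of spectra is \emph{$\gamma$-connected} if its
homotopy fiber has no homotopy groups in degrees below $\gamma$. A cube of
spectra is \emph{$\gamma$-cartesian} if the same is true of its total homotopy
fiber, denoted $\tfiber$, which is obtained by taking homotopy fibers in each of
the $k$ directions in turn. See \cite{Go92} for background.

For $B\subset\uk$, let $\Lambda(B)$ be the exterior algebra over $\Z$ on
generators $e_i$, $i\in B$, of degree one. We make it a chain complex using the
graded derivation $\partial$ with $\partial e_i=1$. It has a basis of monomials
$e_S$, $S\subset B$, and it is the augmented chain complex of the simplex on $B$,
shifted up by one degree.

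Suppose that $S\mapsto Y_S$ is a cube of subspaces of a space $Y$, whose maps are
inclusions. Its \emph{total complex} is the subcomplex
\[
\Tot(Y_\bullet)=\bigoplus_{S\subset\uk}e_S\otimes C_*(Y_S)\ \subset\ \Lambda(\uk)\otimes C_*(Y).
\]
This is the $k$-fold iterated mapping cone of the cube $C_*(Y_\bullet)$, so it
computes the homotopy groups of the iterated cofiber of
$\HZ\wedge(Y_\bullet)_+$. The cofiber of a map of spectra is the suspension of
its fiber, and the constant cube $\HZ$ has trivial total fiber. Therefore
\begin{equation}\label{E:tot}
\pi_i\tfiber(\HZ\wedge Y_\bullet)\cong \Ho_{i+k}\Tot(Y_\bullet).
\end{equation}

\subsection{Manifold calculus}
Let $F$ be a presheaf of spectra on $M$ that takes isotopy equivalences to
equivalences; our presheaf is of this kind. By definition
$T_kF(U)=\holim_{V\in\mathcal O_k(U)}F(V)$, where $\mathcal O_k(U)$ is the poset
of open subsets of $U$ diffeomorphic to a disjoint union of at most $k$ open
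discs. Weiss's classification of homogeneous functors gives the following
standard estimate; see \cite[Theorem 8.5]{We99} and
\cite[Theorem 10.2.23 and Proposition 10.2.26]{MV15}.

\begin{prop}[Weiss]\label{P:layers}
Suppose that the cube $S\mapsto F(\bigcup_{i\in S}D_i)$ is $\gamma$-cartesian for
all pairwise disjoint open discs $D_1,\dots,D_k\subset M$. Then
$T_kF(M)\to T_{k-1}F(M)$ is $(\gamma-mk)$-connected.
\end{prop}

\begin{rem}
The references treat good presheaves of spaces. To obtain the version above, apply
them to $\Omega^\infty\Sigma^jT_kF$ for all large $j$. This presheaf is good by
\cite[Lemma 3.8]{We99}, and it agrees with $\Omega^\infty\Sigma^jF$ on
$\mathcal O_k(M)$. In \cite{AS24} the presheaf is first replaced by its taming.
This does not change its values on finite unions of discs up to equivalence, so
it does not change the tower.
\end{rem}

\section{Reduced $r$-immersions of discs and $r$-configuration spaces}\label{S:discs}

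Let $U$ be a disjoint union of open unit discs in $\R^m$, indexed by a finite set
$S$. Let $\ev\colon\Imm(U,\R^n)\to(\R^n)^S$ be evaluation at the centers. The
next lemma follows from the main theorem of \cite{ASd}, but we include a direct
proof. It uses the same shrinking homotopy as that paper. Since we work modulo
immersions, no linearization is needed.

\begin{lemma}\label{L:discs}
For any base immersion, the composite
\[
\rbar(U,\R^n)\to\rImm(U,\R^n)\xrightarrow{\ev}\rConf(S,\R^n)
\]
is a weak equivalence.
\end{lemma}

\begin{proof}
Let $P=\ev^{-1}\rConf(S,\R^n)\subset\Imm(U,\R^n)$. Translating the image of each
disc separately identifies this inclusion with
\[
\ev^{-1}(0)\times\rConf(S,\R^n)\ \subset\ \ev^{-1}(0)\times(\R^n)^S .
\]
So $\ev$ maps its homotopy fiber to $\rConf(S,\R^n)$ by an equivalence. It
remains to prove that $\rImm(U,\R^n)\subset P$ is a weak equivalence.

For $0<t\le1$, put $f_t(x)=f(tx)$ on each disc. This homotopy preserves both $P$
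and $\rImm(U,\R^n)$. It therefore suffices to find, for each compact
$K\subset P$, a $t$ such that $f_t$ is an $r$-immersion for all $f\in K$.

Suppose there is none. Then for every $j\ge1$ there are $f^j\in K$ and $r$
distinct points, each within $1/j$ of the center of its disc, that have the same
image under $f^j$. After passing to a subsequence, $f^j$ converges to some
$f\in K$, and each of the $r$ points stays in a fixed disc. If these $r$ discs
are distinct, then $f$ takes the same value at $r$ centers, contrary to $f\in P$.
Otherwise two of the points, $x_j\ne y_j$, lie in the same disc. We may assume
that $v_j=(x_j-y_j)/|x_j-y_j|$ converges to a unit vector $v$. Then
\[
0=\frac{f^j(x_j)-f^j(y_j)}{|x_j-y_j|}
 =\int_0^1 Df^j\bigl(y_j+s(x_j-y_j)\bigr)v_j\,ds\ \longrightarrow\ Df(0)v ,
\]
which is impossible because $f$ is an immersion.
\end{proof}

\section{Connectivity of the cube of $r$-configuration spaces}\label{S:cube}

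Let $X=(\R^n)^k$, and for $S\subset\uk$ consider the open subset
\[
X_S=\rConf(S,\R^n)\times(\R^n)^{\uk\setminus S}\subset X .
\]
These sets form a cube of inclusions, and the projections
$X_S\to\rConf(S,\R^n)$ form an equivalence of cubes. For an open set $W\subset X$
we write
\[
A(W)=\Tot(W\cap X_\bullet).
\]
By \eqref{E:tot}, our task is to show that $A(X)$ has no homology in degrees
below $\gamma_k+k$.

\begin{defin}
Let $\lambda$ be a partition of $\uk$ with $c(\lambda)$ blocks. Its
\emph{stratum} is
\[
Z_\lambda=\{x\in X\mid x_i=x_j\text{ if and only if $i$ and $j$ lie in the same block}\}.
\]
A set $S\subset\uk$ is \emph{$\lambda$-admissible} if it meets every block in at
most $r-1$ elements. The monomials $e_S$ with $S$ admissible span a subcomplex
$\Lambda_\lambda\subset\Lambda(\uk)$.
\end{defin}

The stratum $Z_\lambda$ is an open subset of a linear subspace of codimension
$n(k-c(\lambda))$. Directly from the definitions,
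\begin{equation}\label{E:key}
Z_\lambda\subset X_S\ \text{ if $S$ is $\lambda$-admissible},\qquad
Z_\lambda\cap X_S=\emptyset\ \text{ otherwise}.
\end{equation}

\begin{lemma}\label{L:simplex}
The homology of $\Lambda_\lambda$ is a free abelian group $V_\lambda$
concentrated in degree $c(\lambda)(r-1)$. It is nonzero if and only if every
block of $\lambda$ has at least $r$ elements.
\end{lemma}

\begin{proof}
Multiplication identifies $\Lambda_\lambda$ with the tensor product, over the
blocks $B$, of the subcomplexes $\Lambda(B)_{\le r-1}$ of elements of degree at
most $r-1$. The complex $\Lambda(B)$ is acyclic, since
$\partial(e_ia)+e_i\partial a=a$ for any $i\in B$. If $|B|<r$, the truncation
removes nothing, and the factor is acyclic. If $|B|\ge r$, the only homology of
the factor is its group of $(r-1)$-cycles. This group is free, and it contains
$\partial e_S\ne0$ for any $r$-element set $S\subset B$. Now apply the K\"unneth
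formula.
\end{proof}

\begin{lemma}\label{L:stratum}
Let $W\subset X$ be an open set that contains $Z=Z_\lambda$ as a closed subset,
and let $c=c(\lambda)$. Then
\[
\Ho_i\bigl(A(W)/A(W\setminus Z)\bigr)\cong V_\lambda\otimes \Ho_{i-c(r-1)-n(k-c)}(Z).
\]
\end{lemma}

\begin{proof}
We have
\[
A(W)/A(W\setminus Z)=\bigoplus_{S\subset\uk}e_S\otimes C_*\bigl(W\cap X_S,\,(W\cap X_S)\setminus Z\bigr).
\]
By \eqref{E:key}, the summand of $S$ is zero unless $S$ is admissible. So the
inclusions $W\cap X_S\subset W$ induce a chain map
\begin{equation}\label{E:excision}
A(W)/A(W\setminus Z)\to\Lambda_\lambda\otimes C_*(W,W\setminus Z).
\end{equation}
If $S$ is admissible, then $W\cap X_S$ is an open neighborhood of $Z$, again by
\eqref{E:key}. By excision, \eqref{E:excision} is a quasi-isomorphism on the
summand of each such $S$. Filtering both sides by $|S|$ and using the five lemma,
we see that \eqref{E:excision} is a quasi-isomorphism.

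By Lemma~\ref{L:simplex} and the K\"unneth formula, the $i$-th homology of its
target is $V_\lambda\otimes\Ho_{i-c(r-1)}(W,W\setminus Z)$. Finally, $Z$ is a
submanifold of $W$, closed as a subset, with trivial normal bundle of rank
$n(k-c)$. The Thom isomorphism gives
$\Ho_q(W,W\setminus Z)\cong\Ho_{q-n(k-c)}(Z)$.
\end{proof}

\begin{prop}\label{P:cube}
The cube \eqref{E:cube} is $\gamma_k$-cartesian.
\end{prop}

\begin{proof}
List the partitions of $\uk$ as $\lambda_1,\dots,\lambda_t$ so that the number of
blocks never increases, and put $W_j=Z_{\lambda_1}\cup\dots\cup Z_{\lambda_j}$.
Taking the closure of a stratum adds only points of strata with fewer blocks.
Hence
\[
\emptyset=W_0\subset W_1\subset\dots\subset W_t=X
\]
are open sets, and $Z_{\lambda_j}=W_j\setminus W_{j-1}$ is closed in $W_j$.

By Lemmas \ref{L:simplex} and \ref{L:stratum}, the quotient $A(W_j)/A(W_{j-1})$
is acyclic unless every block of $\lambda_j$ has at least $r$ elements. In that
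case $c=c(\lambda_j)$ satisfies $1\le c\le\lfloor k/r\rfloor$, and the quotient
has no homology in degrees below
\[
c(r-1)+n(k-c)=kn+c(r-n-1).
\]
This number is smallest at $c=\lfloor k/r\rfloor$ if $r\le n+1$, and at $c=1$ if
$r\ge n+1$. In both cases it is at least $\gamma_k+k$. By induction on $j$, the
long exact sequences show that $A(W_j)$ has no homology in degrees below
$\gamma_k+k$. Take $j=t$.
\end{proof}

\begin{example}
If $k<r$, no stratum contributes, and the cube is cartesian. If $r\le k<2r$, only
the thin diagonal $Z\cong\R^n$ contributes. For $r=3$ and $k=4$, its complex
$\Lambda_\lambda$ is $\Z^6\to\Z^4\to\Z$, with homology $\Z^3$ in degree $2$. So
the only nonzero homotopy group of the total fiber is $\Z^3$, in degree
$2+3n-4=3n-2$.
\end{example}

\section{Convergence result}\label{S:conv}

\begin{proof}[Proof of Theorem \ref{T:conn}]
The first assertion is Proposition~\ref{P:cube}. Let $D_1,\dots,D_k\subset M$ be
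disjoint open discs, and identify each with the unit disc. Evaluation at the
centers commutes with forgetting discs. By Lemma~\ref{L:discs}, it gives an
equivalence from the cube
\[
S\mapsto\HZ\wedge\rbar\Bigl(\bigcup_{i\in S}D_i,\R^n\Bigr)
\]
to the cube \eqref{E:cube}. Proposition~\ref{P:layers} now shows that $p_k$ is
$(\gamma_k-mk)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
If $r\le n+1$, then
\[
\gamma_k-mk=k\left(n\,\frac{r-1}{r}-m-\frac1r\right)+\frac{k\bmod r}{r}\,(n+1-r).
\]
The last term is nonnegative, and the coefficient of $k$ in the first term is
positive exactly when $n>\frac{rm+1}{r-1}$. If $r\ge n+1$, then
\[
\gamma_k-mk=k(n-m-1)+r-n-1,
\]
which tends to infinity when $n>m+1$.
\end{proof}

\section{Further results and questions}\label{S:further}

\subsection{Sharpness}
The calculation in \cite{AS24} also shows that the estimate for the cube is
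optimal. This too can be seen without partition lattices.

\begin{prop}
For $k\ge r$, the group $\pi_{\gamma_k}$ of the total fiber of \eqref{E:cube}
surjects onto $\Z$. In particular, the cube is not $(\gamma_k+1)$-cartesian.
\end{prop}

\begin{proof}
Suppose first that $r\ge n+1$ or $k<2r$. Then $d=\gamma_k+k$ equals
$(r-1)+n(k-1)$. In the proof of Proposition~\ref{P:cube}, the last stratum
$Z_{\lambda_t}$ is the thin diagonal, and $\Ho_{d-1}A(W_{t-1})=0$. Hence
$\Ho_dA(X)$ surjects onto $\Ho_d(A(X)/A(W_{t-1}))\cong V_{\lambda_t}$, which is
free and nonzero.

Now suppose that $r\le n+1$ and $k\ge2r$, and use induction on $k$. Write
$\uk=B\sqcup B'$ with $|B|=r$, and choose disjoint open half-spaces
$O,O'\subset\R^n$. There are maps of cubes
\begin{align*}
\rConf(S\cap B,O)\times\rConf(S\cap B',O')&\to\rConf(S,\R^n)\\
&\to\rConf(S\cap B,\R^n)\times\rConf(S\cap B',\R^n).
\end{align*}
Their composite is an equivalence, because the inclusions of $O$ and $O'$ in
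$\R^n$ are isotopy equivalences. So, after smashing with $\HZ$, the total fiber
of the last cube is a retract of that of the middle one. We have
$\gamma_k=\gamma_r+\gamma_{k-r}$. By the Eilenberg--Zilber and K\"unneth
theorems, $\pi_{\gamma_k}$ of this retract is the tensor product of the groups in
the statement for $r$ and for $k-r$. It surjects onto $\Z$ by induction.
\end{proof}

\subsection{Other target manifolds}
The last section of \cite{AS24} asks about $r$-immersions in a general manifold.
As far as intrinsic convergence is concerned, the same bounds hold.

\begin{prop}
Let $N$ be a smooth $n$-manifold without boundary, and fix an immersion of $M$ in
$N$. Then
\[
T_k\HZ\wedge\rbar(M,N)\to T_{k-1}\HZ\wedge\rbar(M,N)
\]
is $(\gamma_k-mk)$-connected. Hence Theorem~\ref{T:main} holds with $N$ in place
of $\R^n$.
\end{prop}

\begin{proof}
Fix disjoint discs $D_1,\dots,D_k\subset M$, let $y\in N^k$ be the image of their
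centers, and put $U_S=\bigcup_{i\in S}D_i$. The map
$\ev\colon\Imm(U_S,N)\to N^S$ is locally trivial: on each disc, compose with a
smooth family of diffeomorphisms of $N$ moving a given point to all nearby
points. The shrinking argument of Lemma~\ref{L:discs}, read in charts of $N$,
shows that $\rImm(U_S,N)\subset\ev^{-1}\rConf(S,N)$ is a weak equivalence.
Therefore $\rbar(U_S,N)$ is equivalent to the homotopy fiber of
$\rConf(S,N)\to N^S$ over $(y_i)_{i\in S}$. This in turn is equivalent to
$\rho^{-1}(X_S)$, where $X_S=\rConf(S,N)\times N^{\uk\setminus S}$ and $\rho$ is
the path fibration of $N^k$ based at $y$. Both equivalences are natural in $S$.

Now repeat Section~\ref{S:cube} with $X=N^k$, replacing every open set by its
preimage under $\rho$ before taking chains. The excision argument for
\eqref{E:excision} is unchanged. In place of the Thom isomorphism, note that the
pair $(W,W\setminus Z)$ is $(n(k-c)-1)$-connected by transversality. Its preimage
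under the fibration $\rho$ has the same connectivity, so it has no relative
homology in degrees below $n(k-c)$. This vanishing is all that the proof of
Proposition~\ref{P:cube} requires. Finish with Proposition~\ref{P:layers}.
\end{proof}

\subsection{The limit of the tower}
Our argument only uses the values of the presheaf on unions of discs. It does not
decide whether the limit of the tower is $\HZ\wedge\rbar(M,\R^n)$ in the range of
Theorem~\ref{T:main}, which is another question posed in \cite{AS24}.

\end{document}
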